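\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\title[Eighteen identities by telescoping]{Telescoping proofs of eighteen identities related to the modulo nine Kanade--Russell identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P84; Secondary 33D15, 05A17}
\keywords{Kanade--Russell identities, reflections, Schur polynomials, bilateral Rogers--Ramanujan identities, telescoping}

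\begin{document}

\begin{abstract}
Warnaar, Uncu and Zudilin, Hickerson, and Konenkov conjectured eighteen identities for double sums related to those of the modulo nine Kanade--Russell identities. Xia recently proved them using his evaluations of dual Nahm sums, divided differences, $q$-Airy functions, and computer verifications of modular identities. We give a short proof of all eighteen that needs none of these and does not assume the Kanade--Russell identities. An elementary lemma on quadratic polynomials produces two telescoping sums. The first turns the ten Uncu--Zudilin sums into values of the bilateral Rogers--Ramanujan series in base $q^9$. The second turns Hickerson's sums into Jacobi triple products. Konenkov's identities then follow from two linear equations.
\end{abstract}

\maketitle

\section{Introduction}

The model for all the identities in this paper is the Rogers--Ramanujan pair
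\begin{align}
G(q):=\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}&=\frac1{(q,q^4;q^5)_\infty},\label{RR1}\\
H(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}&=\frac1{(q^2,q^3;q^5)_\infty}.\label{RR2}
\end{align}
Here $|q|<1$, $(a;q)_n:=\prod_{0\le k<n}(1-aq^k)$ for $0\le n\le\infty$, and $(a_1,\dots,a_m;q)_n$ is the product of the $(a_i;q)_n$. We also write
\[
J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty .
\]

The pair goes back to Rogers~\cite{Rogers}. Schur~\cite{Schur} read it as a statement about partitions and found polynomial versions of it. A computer search for similar partition theorems led Kanade and Russell~\cite{KR,Russell} to five conjectures modulo nine, whose double-sum forms are due to Kur\c{s}ung\"oz~\cite{Kursungoz} and to Uncu and Zudilin~\cite{UZ}. In 2026, Xia~\cite{Xia1} proved all five, along with evaluations of the dual Nahm sums. Mizuno~\cite{Mizuno} independently proved the three symmetric ones.

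Uncu and Zudilin~\cite{UZ} replaced $q$ by $q^{-1}$ in finite forms of these sums and recorded ten conjectures for the limits, two of them due to Warnaar. Hickerson found four companions of the Kanade--Russell identities that involve cube roots of unity. They are stated by Konenkov~\cite{Konenkov}, who reflected them and obtained four more conjectures, counting conjugates. These eighteen conjectures were settled by Xia~\cite{Xia2}. Our purpose is to prove them more simply.

To state them, put, for integers $a,b,c$,
\[
\cS(a,b):=\sum_{r,s\ge0}\frac{q^{r^2+3rs+3s^2+ar+bs}}{(q;q)_r(q^3;q^3)_s},\qquad
\cT_{a,b}^{(c)}:=\sum_{r,s\ge0}\frac{q^{r^2-3rs+3s^2+ar+bs}}{(q^3;q^3)_s}\qb{3s-r+c}{r}.
\]
The Gaussian coefficient with entries $n,r$ is $(q;q)_n/((q;q)_r(q;q)_{n-r})$ if $0\le r\le n$, and is zero otherwise. The ten sums of Uncu and Zudilin are
\begin{gather*}
F_1:=q^{-1}\cT_{0,0}^{(-1)},\qquad F_2:=\cT_{0,0}^{(0)},\qquad
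F_3:=\cT_{-1,3}^{(0)},\qquad F_4:=\cT_{-1,3}^{(1)},\\
F_5:=1+\cT_{1,0}^{(-2)},\qquad F_6:=q^{-2}\cT_{1,0}^{(-1)},\qquad
F_7:=\cT_{0,1}^{(0)},\qquad F_8:=q^{-2}\cT_{0,1}^{(-1)},\\
F_9:=(1+q)\cT_{0,2}^{(0)}+q^2\cT_{-1,5}^{(1)},\qquad
F_{10}:=q^{-2}(1+q)\cT_{0,2}^{(-1)}+\cT_{-1,5}^{(0)}.
\end{gather*}
For the product sides, let
\[
[a_1,\dots,a_m]:=\prod_{i=1}^m(q^{a_i},q^{45-a_i};q^{45})_\infty,\qquad
\br{a,b,c,d}:=\frac{J_{45}}{J_3\,[a,b,c,d]},
\]
\[
P_4:=\frac1{(q^2;q^3)_\infty(q^3;q^9)_\infty},\qquad
P_5:=\frac1{(q;q^3)_\infty(q^6;q^9)_\infty}.
\]

\begin{theorem}\label{thm:sym}
The symmetric reflected sums have the evaluations
\begin{align*}
F_1&=\br{2,8,11,20}+q^3\br{2,14,20,22}-q^8\br{17,19,20,22},\\
F_2&=\br{1,7,11,20}+q^6\br{11,13,14,20}-q^6\br{8,14,19,20},\\
F_3&=\br{2,5,14,22}-q^2\br{5,7,16,17}-q^5\br{5,17,19,22},\\
F_4&=\br{2,5,16,19}-q^2\br{5,8,14,19}+q^2\br{5,11,13,14},\\
F_5&=\br{4,7,10,13}-q^4\br{7,10,16,17}-q^7\br{10,17,19,22},\\
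F_6&=\br{2,10,16,19}+q\br{4,10,16,22}-q^2\br{8,10,14,19}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:asym}
The asymmetric reflected sums have the evaluations
\[
F_7=\frac{P_4}{[9]},\qquad F_8=\frac{P_4}{[18]},\qquad
F_9=\frac{P_5}{[9]},\qquad F_{10}=\frac{P_5}{[18]}.
\]
\end{theorem}

From now on, $\zeta$ denotes either primitive cube root of unity. The sums of Hickerson and Konenkov are
\begin{align*}
\cH_{1,\zeta}&:=\cS(1,1)-\zeta q\cS(2,4),&
\cH_{2,\zeta}&:=\cS(0,-1)+\zeta^2\cS(0,2),\\
\cK_{1,\zeta}&:=\cT_{1,-1}^{(-1)}-\zeta\cT_{0,2}^{(0)},&
\cK_{2,\zeta}&:=\cT_{1,-2}^{(-1)}+\zeta^2q\cT_{-2,4}^{(2)}.
\end{align*}

\begin{theorem}\label{thm:H}
For both values of $\zeta$,
\[
\cH_{1,\zeta}=\frac{(q^6;q^9)_\infty(\zeta q,\zeta^2q^3;q^3)_\infty}{(q^2;q^3)_\infty},\qquad
\cH_{2,\zeta}=-\zeta\,\frac{(q^3;q^9)_\infty(\zeta^2q^2,\zeta q^3;q^3)_\infty}{(q;q^3)_\infty}.
\]
\end{theorem}

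\begin{theorem}\label{thm:K}
For both values of $\zeta$,
\begin{align*}
\cK_{1,\zeta}&=-\zeta\,\frac{(q^{15};q^{45})_\infty(\zeta q^3;q^3)_\infty(\zeta^2q,\zeta^2q^2,\zeta^2q^4,\zeta^2q^8,\zeta^2q^{10};q^{15})_\infty}
{(q^5,q^{11},q^{14};q^{15})_\infty(q^3,q^{12},q^{18},q^{27};q^{45})_\infty},\\
\cK_{2,\zeta}&=-\zeta\,\frac{(q^{30};q^{45})_\infty(\zeta^2q^3;q^3)_\infty(\zeta q^5,\zeta q^7,\zeta q^{11},\zeta q^{13},\zeta q^{14};q^{15})_\infty}
{(q,q^4,q^{10};q^{15})_\infty(q^{18},q^{27},q^{33},q^{42};q^{45})_\infty}.
\end{align*}
\end{theorem}

The proofs in \cite{Xia2} start from five dual Nahm-sum evaluations and four families of divided-difference identities established in \cite{Xia1}. They also use a residue calculus, connection formulas for $q$-Airy functions, and seven modular identities of levels $45$ and $720$ verified by computer. None of this is needed below. Besides \eqref{RR1} and \eqref{RR2}, we quote only their bilateral form, Jacobi's triple product, and the Weierstrass three-term relation. Every calculation can be done by hand.

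The method is telescoping, in the manner of Wilf and Zeilberger~\cite{WZ}. We construct a sum that is unchanged when a parameter is shifted. At the initial value of the parameter it has just one term, a multiple of the series we want. In the limit it becomes a classical series. This also gives two-term formulas for $F_1,\dots,F_6$ (Proposition~\ref{prop:two}), such as
\[
F_2=\frac{J_{22,45}+qJ_{13,45}}{J_3\,(q^2,q^7;q^9)_\infty},
\]
and it reproves the two asymmetric Kanade--Russell identities.

Several ideas come from earlier work. The generating functions of Schur polynomials and their recurrences in Lemma~\ref{lem:UVW} are those of \cite{Xia2}, as is the product rearrangement that ends Section~\ref{sec:K}. The weights in our telescoping sums were suggested by the terms of the divided differences in \cite{Xia1,Xia2}. Bilinear identities akin to Lemma~\ref{lem:bil} occur in \cite{Mizuno,Xia1}. A bilateral Rogers--Ramanujan series in base $q^3$ appears in Mizuno's account of how the proof in \cite{Mizuno} was found.

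Section~\ref{sec:pre} contains the quoted results, the recurrences, and the polynomial lemma. The four theorems are then proved in order in Sections~\ref{sec:sym}--\ref{sec:K}, and Section~\ref{sec:end} closes with some remarks.

\section{Preliminaries}\label{sec:pre}

Both sides of each identity above are holomorphic in $q$, so we assume $0<q<1$ throughout. Put
\[
p:=q^3,\qquad Q:=q^9.
\]

Let $\theta(z):=(z,q/z;q)_\infty$, with several arguments denoting a product. Jacobi's triple product and the Weierstrass relation \cite[(II.28) and (11.4.3)]{GR}, valid for any base of modulus less than one, are
\begin{gather}
\sum_{n\in\mathbb Z}(-z)^nq^{n(n-1)/2}=(z,q/z,q;q)_\infty,\label{JTP}\\
\theta(ac,a/c,bd,b/d)-\theta(ad,a/d,bc,b/c)=\frac bc\,\theta(ab,a/b,cd,c/d).\label{Wei}
\end{gather}
For $i=0,1$ and $z\ne0$, define the bilateral Rogers--Ramanujan series
\[
\cR_i(z):=\sum_{j\in\mathbb Z}Q^{j^2+ij}z^{2j}(zQ^{j+1};Q)_\infty .
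\]
Its terms are $O(Q^{j^2/2}C^{|j|})$, locally uniformly in $z$. At $z=1$ the terms with $j<0$ vanish, so
\begin{equation}\label{R1}
\cR_0(1)=J_9G(q^9)=\frac{J_9}{[9]},\qquad \cR_1(1)=J_9H(q^9)=\frac{J_9}{[18]}.
\end{equation}
Schlosser's bilateral form of \eqref{RR1} and \eqref{RR2} \cite[Theorem 2.1]{Schlosser}, in base $Q$ at $z=q^{-c}$, states that for integers $c$ not divisible by $9$,
\begin{equation}\label{Sch}
\begin{aligned}
\cR_0(q^{-c})&=\frac{J_{c,9}}{J_{2c,9}}\bigl(J_{27-5c,45}+q^{c}J_{18-5c,45}\bigr),\\
\cR_1(q^{-c})&=\frac{J_{c,9}}{J_{2c,9}}\bigl(J_{36-5c,45}+q^{3c}J_{9-5c,45}\bigr).
\end{aligned}
\end{equation}
That theorem follows from \eqref{RR1} and \eqref{RR2} by a short elliptic function argument, sketched in the remarks after it in \cite{Schlosser}.

\begin{lemma}\label{lem:S}
For all integers $a,b$,
\begin{align}
\cS(a,b)-\cS(a+1,b)&=q^{a+1}\cS(a+2,b+3),\label{S1}\\
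\cS(a,b)-\cS(a,b+3)&=q^{b+3}\cS(a+3,b+6).\label{S2}
\end{align}
\end{lemma}

\begin{proof}
These relations are well known. Termwise subtraction produces a factor $1-q^r$ or $1-q^{3s}$. Cancel it against the denominator and shift that index by one.
\end{proof}

The reflected Schur polynomials are given by $\mathsf A_{-1}:=0$, $\mathsf B_{-1}:=1$ and
\[
\mathsf A_m:=\sum_{r\ge0}q^{r^2-mr}\qb{m-r}{r},\qquad
\mathsf B_m:=\sum_{r\ge0}q^{r^2-mr}\qb{m-r-1}{r}\qquad(m\ge0).
\]
Thus $\mathsf A_0=1$ and $\mathsf B_0=0$. Let $w$ be either of the two sequences. Since $w_m=O(q^{-m^2/4})$, the series
\[
f_m(x):=\sum_{s\ge0}\frac{q^{3s^2}w_{3s+m}}{(q^3;q^3)_s}\,x^s\qquad(m\ge-1)
\]
are entire. Put
\[
U(x):=f_0(x),\qquad V(x):=f_1(px),\qquad W(x):=f_{-1}(x),\qquad Z(x):=f_2(px).
\]
We often omit the argument $x$. A prime means that $x$ is replaced by $px$.

\begin{lemma}\label{lem:UVW}
We have $U(0)=w_0$, $W(0)=w_{-1}$, and
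\begin{equation}\label{rec}
V=U'+W,\qquad qZ=U+qV,\qquad W=W'+pxZ',\qquad U=(1+qx)V-W'.
\end{equation}
The ten reflected sums occur as the following values:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
w&U(1)&V(1)&W(1)&U(q)&U(q^2)+q^2Z(q^2)\\ \hline
\mathsf A&F_2&F_4&q^2F_6&F_7&F_9\\
\mathsf B&qF_1&F_3&F_5&q^2F_8&q^2F_{10}
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
The $q$-Pascal rule gives $w_m=w_{m-1}+q^{1-m}w_{m-2}$ for $m\ge2$, and the case $m=1$ is immediate. This recurrence and a shift of $s$ give, respectively,
\[
f_m(px)=f_{m-1}(px)+q^{1-m}f_{m-2}(x),\qquad f_m(x)-f_m(px)=pxf_{m+3}(p^2x).
\]
The cases $m=1,2$ of the first identity and $m=-1$ of the second are the first three relations in \eqref{rec}. Moreover,
\[
U-U'=pxf_3(p^2x)=pxZ'+qxV=W-W'+qxV,
\]
which is the fourth.

By definition, $f_m(q^b)=\cT_{-m,b}^{(m)}$ for $w=\mathsf A$. For $w=\mathsf B$ we have $f_m(q^b)=\cT_{-m,b}^{(m-1)}$, with an extra term $1$ when $m=-1$. Together with $U+q^2Z=(1+q)U+q^2V$, this gives \eqref{table}.
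\end{proof}

The next lemma writes one antisymmetric expression as a difference in two ways. Both of our telescoping sums come from it.

\begin{lemma}\label{lem:poly}
Let $e(t)=(1-\alpha t)(1-\beta t)$ with $\alpha,\beta$ distinct and nonzero. Let $\ell$ be a polynomial of degree at most one, and let $r,\rho,\delta$ be constants with $\rho\delta\ne0$. For $uv=\delta$, put
\begin{equation}\label{Phi}
\Phi(u,v):=(u-v)e(u)e(v)\,r+u\,e(v)e(\rho v)\ell(u)-v\,e(u)e(\rho u)\ell(v).
\end{equation}

\emph{(i)} If $\kappa:=1-\alpha\beta\rho^2\delta$ and $g(t):=re(t)+\kappa\ell(t)$, then
\[
\kappa\,\Phi(u,v)=u\,e(v)e(\rho v)g(u)-v\,e(u)e(\rho u)g(v).
\]

\emph{(ii)} Suppose that a constant $\lambda$ and a polynomial $h(t)=h_0+h_1t+h_2t^2$ satisfy
\begin{align}
(1-\lambda t)h(\rho\delta/t)&=e(\rho\delta/t)\ell(t)\quad\text{at both zeros $t$ of $e$},\label{c1}\\
r&=\rho^2\delta\bigl(\alpha\beta\,\ell(0)-h_2\bigr).\label{c2}
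\end{align}
Then
\[
\Phi(u,v)=u\,e(v)(1-\lambda u)h(\rho v)-v\,e(u)(1-\lambda v)h(\rho u).
\]
\end{lemma}

\begin{proof}
Part (i) follows from $u\,e(\rho v)-v\,e(\rho u)=\kappa(u-v)$.

For (ii), let $D(t)$ be the left side of \eqref{c1} minus the right side. Then $t^2D(t)$ is a polynomial of degree at most three. It is divisible by $e(t)$, and its constant term is $-\delta r$ by \eqref{c2}. Hence $tD(t)=e(t)(\mu-r\delta/t)$ for some constant $\mu$, and so
\[
u\,e(v)D(u)-v\,e(u)D(v)=(u-v)e(u)e(v)\,r.
\]
This is the assertion.
\end{proof}

\section{The six symmetric identities}\label{sec:sym}

In this section and the next,
\[
e(t):=(1-qt)(1-q^2t),\qquad E(t):=(qt,q^2t;p)_\infty,
\]
so that
\begin{equation}\label{eE}
E(t)=e(t)E(pt),\qquad e(t)=pt^2e\bigl(1/(pt)\bigr).
\end{equation}
For $x>0$, define
\[
\ell_x(t):=(q-x)t\,U-x(1-qt)Z,\qquad g_x(t):=xWe(t)+(1-x)\ell_x(t).
\]
At the zeros of $e$,
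\begin{equation}\label{lval}
\ell_x(q^{-1})=(1-x/q)U,\qquad q\,\ell_x(q^{-2})=(1-x/q)U+(1-q)xZ.
\end{equation}
Let $\Phi_x$ be the expression \eqref{Phi} with $\rho=p$, $\delta=x/Q$, $r=xW$ and $\ell=\ell_x$. In Lemma~\ref{lem:poly}(i) we then have $\kappa=1-x$ and $g=g_x$.

\begin{lemma}\label{lem:down}
For $uv=x/Q$,
\[
\Phi_x(u,v)=\frac px\Bigl(v\,e(u)(1-xv)g_{x/p}(pu)-u\,e(v)(1-xu)g_{x/p}(pv)\Bigr).
\]
\end{lemma}

\begin{proof}
After $x$ is replaced by $px$, this is Lemma~\ref{lem:poly}(ii) with
\[
\rho\delta=x/p,\qquad r=pxW',\qquad \ell=\ell_{px},\qquad \lambda=px,\qquad h=-g_x/x.
\]
We check the three hypotheses using \eqref{rec} and \eqref{lval}.

Since $\ell_{px}(0)=-pxZ'$ and $h_2=-pW$, condition \eqref{c2} is $W'=W-pxZ'$.

At $t=q^{-1}$, condition \eqref{c1} holds because
\[
h(x/q^2)=e(x/q^2)(Z-U/q-W)=e(x/q^2)U',\qquad \ell_{px}(q^{-1})=(1-q^2x)U'.
\]

At $t=q^{-2}$, we have $1-\lambda t=1-qx$, $e(x/q)=(1-x)(1-qx)$, and
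\begin{align*}
q\,h(x/q)&=(1-x)\bigl\{(1-q)U+q(1-x)V-q(1-qx)W\bigr\},\\
q\,\ell_{px}(q^{-2})&=\bigl\{(1-q^2x)(V-W)+(1-q)(W-W')\bigr\}.
\end{align*}
Both expressions in braces equal $(1-q^2x)V-q(1-qx)W-(1-q)W'$, so \eqref{c1} holds here too.
\end{proof}

Let $x,z>0$ with $x^2/z\notin q^{\mathbb Z}$, and write
\[
u:=\frac zx,\qquad v:=\frac{x^2}{Qz}.
\]
Then $uv=x/Q$. Define
\begin{align*}
T(x,z)&:=(x;p)_\infty(Qz,x^3/z;Q)_\infty\,\frac{E(1/u)}{E(v)}\,\frac{\Phi_x(u,v)}{u^2},\\
T^+(x,z)&:=(px;p)_\infty(Qz,x^3/z;Q)_\infty\,\frac{E(1/u)}{E(p^2v)}\,\frac{g_x(u)}{u},\\
T^-(x,z)&:=(px;p)_\infty(Qz,x^3/z;Q)_\infty\,\frac{E(1/(p^2u))}{E(v)}\,pz\,g_x(v).
\end{align*}

\begin{lemma}\label{lem:WZ}
One has
\[
T(x,z)=T^+(x,z)-T^-(x,z)=T^+(x/p,z)-Qz^{-2}\,T^-(x/p,z/Q).
\]
\end{lemma}

\begin{proof}
By \eqref{eE}, $E(v)=e(v)e(pv)E(p^2v)$ and $e(u)e(pu)E(1/u)=p^4u^4E(1/(p^2u))$. Since $p^4u^2v=pz$, the first equality is Lemma~\ref{lem:poly}(i).

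Let $\Omega$ be the factor multiplying $\Phi_x(u,v)$ in $T(x,z)$. Passing from $(x,z)$ to $(x/p,z)$ replaces $(u,v)$ by $(pu,v/p^2)$, and passing to $(x/p,z/Q)$ replaces it by $(u/p^2,pv)$. Using \eqref{eE}, $z=xu$ and $x^3/z=Qxv$, we find
\begin{align*}
T^+(x/p,z)&=\Omega\,\frac px\,v\,e(u)(1-xv)g_{x/p}(pu),\\
Qz^{-2}\,T^-(x/p,z/Q)&=\Omega\,\frac px\,u\,e(v)(1-xu)g_{x/p}(pv).
\end{align*}
The second equality is therefore Lemma~\ref{lem:down}.
\end{proof}

\begin{proposition}\label{prop:master}
Let $c\in\{1,2,4\}$, let $x>0$ with $x\notin q^{\mathbb Z}$, and put $z=xq^{-c}$. Then
\begin{equation}\label{master}
\sum_{j\le0}Q^{j^2}z^{2j}\,T(x,zQ^j)=q\,w_0\cR_0(z)+q^3z\,w_{-1}\cR_1(z).
\end{equation}
As $x\to1$ or $x\to q^c$, the sum of the terms with $j<0$ tends to zero.
\end{proposition}

\begin{proof}
From \eqref{Phi}, for general $x$ and $z$,
\begin{equation}\label{expand}
\frac{\Phi_x(u,v)}{u^2}=\Bigl(1-\frac vu\Bigr)\frac{e(u)}{u^2}\,e(v)\,zW
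+e(v)e(pv)\frac{\ell_x(u)}u-\frac zQ\,\frac{e(u)e(pu)}{u^4}\,\ell_x(v).
\end{equation}
Hence there is a constant $C$, depending only on $q$, such that
\begin{equation}\label{bound}
|T(x,z)|\le C(1+z)\,\bigl|(x;p)_\infty(Qz;Q)_\infty\bigr|\qquad\text{if $x\le2$ and $v\le1\le u$}.
\end{equation}
If $x\to0$ with $z$ fixed, then $u\to\infty$ and $v\to0$. The three terms of \eqref{expand} tend to $q^3zw_{-1}$, $qw_0$ and $0$, so
\begin{equation}\label{limit}
T(x,z)\longrightarrow(Qz;Q)_\infty\,(qw_0+q^3zw_{-1}).
\end{equation}

Now take $x$ and $z$ as in the statement, and set
\[
\Sigma_n:=\sum_{j\in\mathbb Z}Q^{j^2}z^{2j}\,T(xp^n,zQ^j)\qquad(n\ge0).
\]
In the $j$th term, $1/u=q^{c+3n-9j}$. Since $E(q^m)=0$ for every negative $m$ not divisible by $3$, only terms with $u>1$ survive. In particular, $\Sigma_0$ is the left side of \eqref{master}. For fixed $n$, the same sums formed with $T^+$ or $T^-$ also terminate above, and their terms are $O(Q^{j^2/2}C_1^{|j|})$ for some $C_1$. We may therefore sum Lemma~\ref{lem:WZ} over $j$. Since
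\[
Q^{j^2}z^{2j}\cdot Q\,(zQ^j)^{-2}=Q^{(j-1)^2}z^{2(j-1)},
\]
the result is $\Sigma_{n+1}=\Sigma_n$.

For large $n$, the bound \eqref{bound} applies to every nonzero term of $\Sigma_n$. By \eqref{limit} and dominated convergence, $\Sigma_n$ tends to the right side of \eqref{master}.

Finally, let $x\to1$ or $x\to q^c$. Then \eqref{bound} applies to all terms of $\Sigma_0$ with $j<0$. For each of them $(x;p)_\infty(zQ^{j+1};Q)_\infty\to0$, because $x\to1$ or $z\to1$. Dominated convergence gives the last assertion.
\end{proof}

Put
\begin{align*}
X_1&:=(q,q^8;q^9)_\infty=[1,8,10,17,19],\\
X_2&:=(q^2,q^7;q^9)_\infty=[2,7,11,16,20],\\
X_3&:=(q^4,q^5;q^9)_\infty=[4,5,13,14,22].
\end{align*}

\begin{proposition}\label{prop:two}
One has
\begin{align*}
F_1&=\frac{J_{14,45}+q^3J_{4,45}}{J_3X_2},&
F_3&=\frac{J_{19,45}-q^5J_{1,45}}{J_3X_3},&
F_5&=\frac{J_{16,45}-qJ_{11,45}}{J_3X_1},\\
F_2&=\frac{J_{22,45}+qJ_{13,45}}{J_3X_2},&
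F_4&=\frac{J_{17,45}+q^2J_{8,45}}{J_3X_3},&
F_6&=\frac{J_{7,45}-q^2J_{2,45}}{J_3X_1}.
\end{align*}
\end{proposition}

\begin{proof}
We compute the term $j=0$ of \eqref{master}, in which $u=q^{-c}$ and $v=xq^{c-9}$. For $c=1,2$ we have $e(u)=0$, so $\Phi_x(u,v)=u\,e(v)e(pv)\ell_x(u)$. By \eqref{lval},
\begin{align}
T(x,x/q)&=q\,(q^8x,qx^2;Q)_\infty\frac{(q^2,q^3;p)_\infty}{(q^2x;p)_\infty}\,U,\label{T1}\\
T(x,x/q^2)&=q\,(q^7x,q^2x^2;Q)_\infty\frac{(q^3,q^4;p)_\infty}{(qx;p)_\infty}\bigl((1-x/q)U+(1-q)xZ\bigr).\label{T2}
\end{align}
For $c=4$ we have $e(pu)=0$ and $e(pv)=(1-x/q)(1-x)$, whence
\[
T(x,x/q^4)=(q^5x,q^4x^2;Q)_\infty\frac{(q^5,q^6;p)_\infty}{(q^2x;p)_\infty}
\Bigl(\frac xq(1-q^2)(1-q^3)W+q^4(1-x)\ell_x(q^{-4})\Bigr).
\]
As $x\to1$, these three expressions tend to $qJ_3X_1U(1)$, $qJ_3X_2V(1)$ and $q^{-1}J_3X_3W(1)$. Proposition~\ref{prop:master} thus gives
\begin{align*}
J_3X_1\,U(1)&=w_0\cR_0(q^{-1})+qw_{-1}\cR_1(q^{-1}),\\
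J_3X_2\,V(1)&=w_0\cR_0(q^{-2})+w_{-1}\cR_1(q^{-2}),\\
J_3X_3\,W(1)&=q^2w_0\cR_0(q^{-4})+w_{-1}\cR_1(q^{-4}).
\end{align*}
The pair $(w_0,w_{-1})$ is $(1,0)$ for $\mathsf A$ and $(0,1)$ for $\mathsf B$. Now apply \eqref{table}, \eqref{Sch}, and $J_{-a,45}=-q^{-a}J_{a,45}$.
\end{proof}

One theta identity converts all six formulas into the form conjectured by Uncu and Zudilin. For $a\in\mathbb Z$, let
\[
\phi(a):=(-1)^aq^{a(a-45)/90}\,[a].
\]
Since $[a+45]=[-a]=-q^{-a}[a]$, the function $\phi$ is odd and has period $45$.

\begin{lemma}\label{lem:theta}
Let $k$ be prime to $45$, and write $\{a_1,\dots,a_m\}:=\phi(ka_1)\cdots\phi(ka_m)$. Then
\[
\frac{\{13\}-\{22\}}{\{2,7,11,16\}}=\frac1{\{1,7,11\}}-\frac1{\{11,13,14\}}-\frac1{\{8,14,19\}}.
\]
\end{lemma}

\begin{proof}
In base $q^{45}$, relation \eqref{Wei} says that for all integers $a,b,c,d$,
\[
\{a+c,a-c,b+d,b-d\}-\{a+d,a-d,b+c,b-c\}=\{a+b,a-b,c+d,c-d\}.
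\]
The choices $(a,b,c,d)=(20,18,12,4)$, $(20,18,12,1)$ and $(16,15,14,1)$ give
\begin{align*}
\{2,7,8,16\}&=\{8,13,14,22\}+\{6,15,16,21\},\\
\{8,13,17,19\}&=\{2,7,11,13\}+\{6,15,19,21\},\\
\{2,14,15,16\}&=\{1,13,14,15\}+\{1,15,16,17\}.
\end{align*}
The first two show that
\[
\frac1{\{11,13,14\}}-\frac{\{22\}}{\{2,7,11,16\}}
=\frac{\{6,15,21\}}{\{2,7,8,11,13,14\}}
=\frac{\{17\}}{\{2,7,11,14\}}-\frac1{\{8,14,19\}},
\]
and the third shows that
\[
\frac{\{17\}}{\{2,7,11,14\}}=\frac1{\{1,7,11\}}-\frac{\{13\}}{\{2,7,11,16\}}.
\]
Substitute the last equation into the one before it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
In Lemma~\ref{lem:theta}, reduce each $ka$ modulo $45$, insert the definition of $\phi$, and cancel a common sign and power of $q$. This gives
\begin{align*}
k&=8:&\frac{[14]+q^3[4]}{[2,7,11,16]}&=\frac1{[2,8,11]}+\frac{q^3}{[2,14,22]}-\frac{q^8}{[17,19,22]},\\
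k&=1:&\frac{[22]+q[13]}{[2,7,11,16]}&=\frac1{[1,7,11]}+\frac{q^6}{[11,13,14]}-\frac{q^6}{[8,14,19]},\\
k&=2:&\frac{[19]-q^5[1]}{[4,13,14,22]}&=\frac1{[2,14,22]}-\frac{q^2}{[7,16,17]}-\frac{q^5}{[17,19,22]},\\
k&=11:&\frac{[17]+q^2[8]}{[4,13,14,22]}&=\frac1{[2,16,19]}-\frac{q^2}{[8,14,19]}+\frac{q^2}{[11,13,14]},\\
k&=22:&\frac{[16]-q[11]}{[1,8,17,19]}&=\frac1{[4,7,13]}-\frac{q^4}{[7,16,17]}-\frac{q^7}{[17,19,22]},\\
k&=14:&\frac{[7]-q^2[2]}{[1,8,17,19]}&=\frac1{[2,16,19]}+\frac{q}{[4,16,22]}-\frac{q^2}{[8,14,19]}.
\end{align*}
Multiply by $J_{45}/(J_3[d])$, where $d=20$ for the first two lines, $d=5$ for the next two, and $d=10$ for the last two. By Proposition~\ref{prop:two}, the left sides become $F_1,\dots,F_6$. The right sides become those of the theorem.
\end{proof}

\section{The four asymmetric identities}\label{sec:asym}

These come from the other limit in Proposition~\ref{prop:master}, in which $z\to1$.

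\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $x\to q^c$ in \eqref{master}, for $c=1$ and $c=2$. By \eqref{T1} and \eqref{T2}, the left side tends to
\[
\frac{qJ_9}{P_4}\,U(q)\qquad\text{and}\qquad\frac{qJ_9}{P_5}\bigl(U(q^2)+q^2Z(q^2)\bigr),
\]
respectively. Evaluating the right side by \eqref{R1}, we obtain
\[
\frac{U(q)}{P_4}=\frac{U(q^2)+q^2Z(q^2)}{P_5}=\frac{w_0}{[9]}+\frac{q^2w_{-1}}{[18]}.
\]
The last two columns of \eqref{table} complete the proof.
\end{proof}

\section{The four identities of Hickerson}\label{sec:H}

We now apply Lemma~\ref{lem:poly} with $\rho=q^{-1}$. In this section the letters $e,E,\ell,g,\Phi,T$ keep their roles but are redefined, beginning with
\[
e(t):=1+t+t^2,\qquad E(t):=(\zeta t,\zeta^2t;q)_\infty=e(t)E(qt).
\]
There are two cases, indexed by $\tau\in\{1,2\}$. For $\tau=1$ and $n\ge0$, put
\begin{gather*}
a_n:=\cS(n,3n+1),\qquad b_n:=q^{n+1}\cS(n+2,3n+4),\\
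r_n:=q^n(a_{n+1}+q^nb_n),\qquad \ell_n(t):=(1-q^nt)(a_n+b_nt)+q^nb_ne(t).
\end{gather*}
For $\tau=2$, put
\[
r_n:=q^n\cS(n+1,3n+2),\qquad \ell_n(t):=\cS(n,3n+2)-q^{2n+2}\cS(n+3,3n+5)\,t.
\]
In both cases $\ell_n$ has degree at most one. As $n\to\infty$, we have $r_n\to0$ and $\ell_n\to1$ coefficientwise. Let $\Phi_n$ be the expression \eqref{Phi} with $\rho=q^{-1}$, $\delta=q^{n+2}$, $r=r_n$ and $\ell=\ell_n$, and set
\[
g_n(t):=r_ne(t)+(1-q^n)\ell_n(t),\qquad \lambda_n:=q^{n+\tau-1}.
\]

\begin{lemma}\label{lem:up}
For $uv=q^{n+2}$,
\[
\Phi_n(u,v)=u\,e(v)(1-\lambda_nu)g_{n+1}(v/q)-v\,e(u)(1-\lambda_nv)g_{n+1}(u/q).
\]
\end{lemma}

\begin{proof}
Put $y=q^{n+1}$, so that $e(\zeta^2y)=(1-y)(1-\zeta y)$. For $h=g_{n+1}$, the hypotheses of Lemma~\ref{lem:poly}(ii) are
\begin{align}
(1-\zeta\lambda_n)\bigl((1-\zeta y)r_{n+1}+\ell_{n+1}(\zeta^2y)\bigr)&=(1-\zeta y)\ell_n(\zeta)\quad\text{for both $\zeta$},\label{d1}\\
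r_n&=q^n\bigl(\ell_n(0)-r_{n+1}\bigr).\label{d2}
\end{align}

Let $\tau=1$. Adding \eqref{S2} at $(n,3n+1)$ and \eqref{S1} at $(n,3n+4)$ gives $r_{n+1}=a_n-a_{n+1}$, which implies \eqref{d2}. Relation \eqref{S1} at $(n+1,3n+4)$ gives $b_n=y(a_{n+1}-b_{n+1})$. Therefore
\[
\ell_{n+1}(\zeta^2y)=(1-\zeta y)\bigl(a_{n+1}+\zeta y(a_{n+1}-b_{n+1})\bigr)=(1-\zeta y)(a_{n+1}+\zeta b_n),
\]
and both sides of \eqref{d1} equal $(1-\zeta q^n)(1-\zeta y)(a_n+\zeta b_n)$.

Let $\tau=2$. Then \eqref{d2} is \eqref{S1} at $(n,3n+2)$. In \eqref{d1}, cancel $1-\zeta\lambda_n=1-\zeta y$ and use $\zeta^2=-1-\zeta$. The coefficients of $1$ and $\zeta$ agree because, by Lemma~\ref{lem:S},
\begin{align*}
q^{n+1}\cS(n+2,3n+5)+\cS(n+1,3n+5)+q^{3n+5}\cS(n+4,3n+8)&=\cS(n,3n+2),\\
\cS(n+2,3n+5)-q^{n+3}\cS(n+4,3n+8)&=\cS(n+3,3n+5).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:H}
For $\tau=1,2$,
\[
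\ell_0(\zeta)=(\zeta^2q,\zeta q^2,\zeta q^{\tau-1},\zeta^2q^{\tau+1};q^3)_\infty,\qquad
r_0=\frac{J_9}{J_3}\,(\zeta q^\tau,\zeta^2q^\tau;q^3)_\infty .
\]
\end{proposition}

\begin{proof}
For nonreal $u,v$ with $uv=q^{n+2}$, define
\begin{align*}
T_n(u,v)&:=\frac{E(qu)E(qv)\,\Phi_n(u,v)}{(q^{n+1};q)_\infty(\lambda_nu,\lambda_nv;q^3)_\infty},\\
C_n(u,v)&:=\frac{E(qu)E(v)\,g_{n+1}(v/q)}{(q^{n+1};q)_\infty(q^3\lambda_nu,\lambda_nv;q^3)_\infty}.
\end{align*}
Lemma~\ref{lem:up} for $\Phi_n$ and Lemma~\ref{lem:poly}(i) for $\Phi_{n+1}$ become
\begin{align}
T_n(u,v)&=u\,C_n(u,v)-v\,C_n(v,u)&&(uv=q^{n+2}),\label{out}\\
T_{n+1}(u,v)&=u\,C_n(v/q^2,qu)-v\,C_n(u/q^2,qv)&&(uv=q^{n+3}).\label{in}
\end{align}

Let $(u_0,v_0)$ be $(\zeta,\zeta^2q^2)$ or $(\zeta q,\zeta^2q)$. Put
\[
u_{n,k}:=u_0q^{(n+3k)/2},\qquad v_{n,k}:=v_0q^{(n-3k)/2},\qquad
\gamma_k:=u_0(u_0/v_0)^kq^{3k(k+1)/2},
\]
so that $\gamma_k/u_{n,k}=\gamma_{k-1}/v_{n,k}$. Consider
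\[
\Sigma_n:=(-1)^n\sum_{k\equiv n\ (\mathrm{mod}\ 2)}\frac{\gamma_k}{u_{n,k}}\,T_n(u_{n,k},v_{n,k}).
\]
Since $E(\zeta^{\pm1}q^m)=0$ for integers $m\le0$, only terms with $|u_{n,k}|,|v_{n,k}|\le1$ survive. In particular, the sum is finite and $\Sigma_0=T_0(u_0,v_0)$.

Apply \eqref{out} to $\Sigma_n$ and \eqref{in} to $\Sigma_{n+1}$, noting that
\[
(qu_{n+1,k},\,v_{n+1,k}/q^2)=(u_{n,k+1},v_{n,k+1}),\qquad
(u_{n+1,k}/q^2,\,qv_{n+1,k})=(u_{n,k-1},v_{n,k-1}).
\]
Both become the finite sum
\[
(-1)^n\sum_{k\equiv n\ (\mathrm{mod}\ 2)}\bigl(\gamma_kC_n(u_{n,k},v_{n,k})-\gamma_{k-1}C_n(v_{n,k},u_{n,k})\bigr).
\]
Thus $\Sigma_n$ does not depend on $n$.

Let $n\to\infty$ through even values. For fixed $k$, both $u_{n,k}$ and $v_{n,k}$ tend to $0$, and by \eqref{Phi} the $k$th term tends to $\gamma_k-\gamma_{k-1}$. This term is $O(|\gamma_k|+|\gamma_{k-1}|)$ uniformly in $n$, because $\Phi_n(u,v)=O(|u|+|v|)$ for $|u|,|v|\le1$ and $|1-\zeta t|\ge1$ for $t>0$. Dominated convergence and \eqref{JTP} give
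\begin{equation}\label{T0}
T_0(u_0,v_0)=\sum_{k\in\mathbb Z}(-1)^k\gamma_k=u_0\,(q^3u_0/v_0,\,v_0/u_0,\,q^3;q^3)_\infty .
\end{equation}

At either starting point, only one of the three terms of \eqref{Phi} is nonzero. Since $E(\zeta q)E(\zeta^2q)=J_1J_3$, we get
\[
T_0(\zeta,\zeta^2q^2)=\frac{\zeta J_3\,\ell_0(\zeta)}{(\zeta q^{\tau-1},\zeta^2q^{\tau+1};q^3)_\infty},\qquad
T_0(\zeta q,\zeta^2q)=\frac{(\zeta-\zeta^2)qJ_3\,r_0}{(\zeta q^\tau,\zeta^2q^\tau;q^3)_\infty}.
\]
The right side of \eqref{T0} is $\zeta J_3(\zeta^2q,\zeta q^2;q^3)_\infty$ in the first case and $(\zeta-\zeta^2)qJ_9$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
By Lemma~\ref{lem:S},
\begin{equation}\label{low}
\cS(0,1)=\cS(1,1)+q\cS(2,4),\qquad q^2\cS(3,5)=\cS(0,-1)-\cS(0,2).
\end{equation}
Hence $\ell_0(\zeta)$ equals $(1-\zeta)\cH_{1,\zeta^2}$ for $\tau=1$ and $-\zeta\cH_{2,\zeta^2}$ for $\tau=2$. Proposition~\ref{prop:H} gives
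\begin{equation}\label{Hprod}
\cH_{1,\zeta^2}=(\zeta^2q,\zeta q^2,\zeta^2q^2,\zeta q^3;q^3)_\infty,\qquad
-\zeta\cH_{2,\zeta^2}=(\zeta q,\zeta^2q,\zeta q^2,\zeta^2q^3;q^3)_\infty .
\end{equation}
Interchange $\zeta$ and $\zeta^2$, and use $(1-\zeta t)(1-\zeta^2t)=(1-t^3)/(1-t)$.
\end{proof}

In the same way, the values of $r_0$ in Proposition~\ref{prop:H} are
\begin{equation}\label{KR45}
\cS(1,2)=P_4,\qquad \cS(1,4)+q\cS(2,4)=P_5.
\end{equation}
These are the fourth and fifth Kanade--Russell identities, first proved in \cite{Xia1}.

\section{The four identities of Konenkov}\label{sec:K}

Two relations connect the functions $U,V,W$ with the sums $\cS(a,b)$.

\begin{lemma}\label{lem:bil}
For every integer $b$, with $U,V,W$ evaluated at $x=q^b$,
\begin{align}
\cS(b+2,b+3)\,U-\cS(b,b)\,V+\cS(b+1,b+3)\,W&=0,\label{I1}\\
\cS(1,b+3)\,U-q^{b+1}\cS(2,b+3)\,V-\cS(0,b)\,W&=w_0H(q)-w_{-1}G(q).\label{I2}
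\end{align}
\end{lemma}

\begin{proof}
For any $\xi,\eta,\chi$, put $\mu:=(1+qx)\xi+\eta+\chi$. By \eqref{rec},
\begin{equation}\label{transfer}
\xi U+\eta V+\chi W=(\mu-\chi+q^2x\mu)U'+q^3x\mu V'+(\mu-\xi)W'.
\end{equation}
Let $I_1(b)$ and $I_2(b)$ be the left sides of \eqref{I1} and \eqref{I2}. We apply \eqref{transfer} to each and simplify by Lemma~\ref{lem:S}. For $I_1(b)$,
\begin{align*}
\mu-\xi&=\cS(b+1,b+3)-\cS(b+1,b)=-q^{b+3}\cS(b+4,b+6),\\
\mu&=\cS(b+3,b+3),\\
\mu-\chi+q^2x\mu&=q^{b+2}\bigl(\cS(b+3,b+3)-\cS(b+3,b+6)\bigr)-q^{b+3}\cS(b+4,b+6)\\
&=-q^{b+3}\cS(b+5,b+6).
\end{align*}
Thus $I_1(b)=-q^{b+3}I_1(b+3)$. Since $I_1(b)$ is bounded as $b\to\infty$, iteration proves \eqref{I1}. For $I_2(b)$,
\begin{align*}
\mu-\xi&=q^{b+3}\cS(3,b+6)-\cS(0,b)=-\cS(0,b+3),\\
\mu&=-q\cS(2,b+6),\\
\mu-\chi+q^2x\mu&=\cS(1,b+3)+q^{b+3}\bigl(\cS(3,b+6)-\cS(2,b+6)\bigr)=\cS(1,b+6).
\end{align*}
Thus $I_2(b)=I_2(b+3)$, and letting $b\to\infty$ proves \eqref{I2}.
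\end{proof}

\begin{proposition}\label{prop:HK}
For both values of $\zeta$,
\[
-\zeta\,\cH_{2,\zeta^2}\,\cK_{1,\zeta}=\cH_{1,\zeta^2}\,\cK_{2,\zeta}
=\frac{(1-\zeta)J_{18,45}-J_{1,5}}{J_1}.
\]
\end{proposition}

\begin{proof}
We have $P_4P_5=J_9/J_1$, so Theorem~\ref{thm:asym} gives $P_4F_9=P_5F_7=J_{18,45}/J_1$. Also $H(q)=J_{1,5}/J_1$. Take $w=\mathsf A$ in Lemma~\ref{lem:bil}.

First let $b=-1$. By \eqref{rec} and \eqref{table},
\[
U-V=U'+q^2Z'=F_9,\qquad W+\zeta^2V=-\zeta(W-\zeta U')=-\zeta\cK_{1,\zeta}.
\]
By \eqref{S1}, \eqref{low} and \eqref{KR45}, we have $\cS(-1,-1)=\cS(0,-1)+P_4$ and $\cS(2,2)=P_4-\cS(0,-1)+\cS(0,2)$. So \eqref{I1} and \eqref{I2} read
\begin{align*}
P_4F_9-\cS(0,-1)V+\cS(0,2)W&=0,\\
P_4F_9+\bigl(\cS(0,-1)-\cS(0,2)\bigr)V-\cS(0,-1)W&=H(q).
\end{align*}
Subtracting $\zeta$ times the first equation from the second gives
\[
(1-\zeta)P_4F_9-\cH_{2,\zeta^2}(W+\zeta^2V)=H(q),
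\]
which is the assertion for $\cK_{1,\zeta}$.

Next let $b=1$. Here $U=F_7$, and $W(q^{-2})=W+qZ$ by \eqref{rec}. Hence
\[
\cK_{2,\zeta}=W(q^{-2})+\zeta^2qZ=W-\zeta qZ.
\]
By Lemma~\ref{lem:S} and \eqref{KR45}, $q\cS(3,4)=q\cS(2,4)-q^4\cS(4,7)=P_5-\cS(1,1)$. So \eqref{I1}, multiplied by $q$, and \eqref{I2} read
\begin{align*}
P_5F_7-q\cS(1,1)Z+q\cS(2,4)W&=0,\\
P_5F_7-q^2\cS(2,4)Z-\bigl(\cS(1,1)+q\cS(2,4)\bigr)W&=H(q).
\end{align*}
The same subtraction gives $(1-\zeta)P_5F_7-\cH_{1,\zeta^2}(W-\zeta qZ)=H(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
By \eqref{JTP}, $J_{1,5}=\sum_{n\in\mathbb Z}(-1)^nq^{n(5n-3)/2}$. The terms with $3\mid n$ have exponents divisible by $3$ and sum to $J_{18,45}$. All other exponents are congruent to $1$ modulo $3$. With $\tilde q:=\zeta^2q$, it follows that
\[
(1-\zeta)J_{18,45}-J_{1,5}=-\zeta\sum_{n\in\mathbb Z}(-1)^n\tilde q^{\,n(5n-3)/2}
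=-\zeta\,(\tilde q,\tilde q^4,\tilde q^5;\tilde q^5)_\infty=-\zeta J_3M,
\]
where
\[
M:=\frac{(\zeta^2q,\zeta^2q^4,\zeta^2q^{10},\zeta q^5,\zeta q^{11},\zeta q^{14};q^{15})_\infty}
{(q^3,q^{12},q^{18},q^{27},q^{33},q^{42};q^{45})_\infty}.
\]
Since $J_3/J_1=(\zeta q,\zeta^2q;q)_\infty$, Proposition~\ref{prop:HK} and \eqref{Hprod} yield
\[
\cK_{1,\zeta}=-\zeta\,(\zeta^2q^2,\zeta q^3;q^3)_\infty M,\qquad
\cK_{2,\zeta}=-\zeta\,(\zeta q,\zeta^2q^3;q^3)_\infty M.
\]
Split $(\zeta^2q^2;q^3)_\infty$ and $(\zeta q;q^3)_\infty$ into five products in base $q^{15}$. Then apply
\[
(\zeta q^a,\zeta^2q^a;q^{15})_\infty=\frac{(q^{3a};q^{45})_\infty}{(q^a;q^{15})_\infty}
\]
with $a=5,11,14$ for $\cK_{1,\zeta}$ and with $a=1,4,10$ for $\cK_{2,\zeta}$. This gives the stated products.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The modulus $45$ in the Uncu--Zudilin identities has a simple origin: it is the modulus $5$ of the Rogers--Ramanujan identities in base $q^9$. All ten sums are limiting cases of the one-parameter identity \eqref{master}. The asymmetric sums correspond to $z=1$, where each bilateral series is a single product. The symmetric sums correspond to $z=q^{-1},q^{-2},q^{-4}$, where each is a sum of two products.

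Lemma~\ref{lem:poly} allows any quadratic $e$ with distinct nonzero roots, and we have used only two. We do not know whether other choices lead to double sums of similar interest. It would also be good to have a partition-theoretic proof of the two-term formulas in Proposition~\ref{prop:two}.

\end{document}
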